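# Group-fair school assignment by repeated halving: a short proof with 2g − 1 extra seats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santhini, Munagala, Nasre and Sankar showed that a fractional assignment of students to schools can be rounded, without lowering the utility of any of $g$ overlapping groups, by adding $O(g^2)$ seats. We give a short proof of both parts of their main theorem. The harder part follows by repeating one halving step, whose only non-elementary ingredient is the Borsuk–Ulam theorem. The proof needs only $2g-1$ extra seats, which confirms their conjecture that $O(g)$ suffice. At least $g-1$ can be necessary.

## 1. The result

### Setting

There are $n$ students, $m$ schools with nonnegative integer capacities $C_j$, and a set $E$ of allowed student–school pairs. Student $i$ has utility $u_{ij}\ge 0$ for school $j$. There are $g\ge1$ groups of students, which may overlap arbitrarily.

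Let $w_{ij}\in\mathbb R^g$ have $k$th coordinate $u_{ij}$ if student $i$ belongs to group $k$, and $0$ otherwise. We compare vectors coordinatewise. The only property of utilities that we use is

$$\text{any two vectors } w_{ij},\,w_{ij'} \text{ of the same student are comparable.}\tag{1}$$

A *fractional assignment* is a vector $x\in\mathbb R_{\ge0}^E$ with $\sum_j x_{ij}=1$ for every student and $\sum_i x_{ij}\le C_j$ for every school. Its vector of group utilities is $U(x)=\sum_{ij}x_{ij}w_{ij}$. An *assignment* sends each student to one allowed school, possibly exceeding capacities.

Fix a target $U^*\in\mathbb R^g$ such that the polytope

$$P=\{x : x \text{ is a fractional assignment and } U(x)\ge U^*\}$$

is nonempty. In [SMNS], $U^*$ is the utility vector of a fractional assignment maximizing $\sum_k f(U_k(x))$, for a given nondecreasing concave function $f$. Their algorithms begin by solving this convex program. We keep that step unchanged, and $f$ plays no further role.

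**Theorem.** *Given such a target, one can compute an assignment with utility vector at least $U^*$ and with either of the following guarantees, where all $\delta_j\ge0$.*

**(a)** *In polynomial time: school $j$ receives at most $C_j+1+\delta_j$ students, and $\sum_j\delta_j\le g$.*

**(b)** *In time $n^{O(g)}$, after solving one linear program: school $j$ receives at most $C_j+\delta_j$ students, and $\sum_j\delta_j\le 2g-1$.*

### Previous results

Theorem 1 of Santhini, Munagala, Nasre and Sankar [SMNS] is this statement with $2g$ in (a) and $O(g^2)$ in (b). They conjectured that $O(g)$ is possible in (b). To my knowledge, theirs are the best previous bounds and the only previous proof.

The model originates with Procaccia, Robinson and Tucker-Foltz [PRT]. They obtained approximate proportionality with $O(g\log g)$ extra seats, for disjoint groups and common utilities. Cembrano, Moraga and Verdugo [CMV] bound the violation at each school by iterative rounding, but allow groups to lose utility.

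The proof of (b) in [SMNS] has five stages:

1. Analyse the degrees in the support of a vertex of $P$.
2. Delete students and split schools until only paths and cycles remain.
3. Solve a second linear program, leaving $g$ fractional components.
4. Cut the cycles open.
5. Apply the Stromquist–Woodall "cake frosting" theorem [SW] to each path, with a separate ratio for each.

The Stromquist–Woodall theorem is in turn derived from the ham sandwich theorem, a consequence of Borsuk–Ulam, by an iteration and a compactness argument. Making $O(g)$ cuts in each of $g$ paths gives the quadratic bound. In 2026, Hogan, Scott and Tsarev [HST] used a similar scheme for colour-balanced matchings, also with a quadratic loss.

### What is new

Our proof of (b) replaces these five stages and the Stromquist–Woodall theorem by one repeated step. Every student holds a number of tokens, and each round discards half of them. A round creates at most $g-1$ units of overflow and halves the overflow from earlier rounds, so the total stays linear in $g$.

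The argument needs no structural information about the fractional solution. It only ever divides in the ratio $1:1$, which Borsuk–Ulam does directly.

For (a) we use the algorithm of [SMNS], which follows [LST], with a shorter count that also halves their bound.

### Tools and credit

We use two standard facts. A vertex of a nonempty rational polytope can be found in polynomial time. The other is the following (see [M]).

> **Borsuk–Ulam theorem.** Every continuous map $\phi$ from the unit sphere of $\mathbb R^g$ to $\mathbb R^{g-1}$ with $\phi(-z)=-\phi(z)$ has a zero.

Everything else is proved below, but several ideas are borrowed. Lemma 1 is a one-sided discrete form of the Hobby–Rice theorem [HR], proved in the standard way for necklace splitting [AW]. Resolving a cut in the student's favour comes from [SMNS]. Rounding one binary digit at a time is classical in discrepancy theory [LSV], and repeated halving also drives the proof in [SW]. Halving along Euler trails, and padding to a power of two, come from edge colouring [G, A]. For the rounding of matchings along trails, see [F].

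## 2. Proof of (a)

Compute a vertex $x$ of $P$, and let $F=\{ij: x_{ij}>0\}$. Let $B$ be the set of schools $j$ that are full, meaning $\sum_i x_{ij}=C_j$, and have $0<x_{ij}<1$ for some $i$. We claim that

$$|F|\le n+|B|+g. \tag{2}$$

Otherwise some nonzero vector $z$ supported on $F$ sums to zero at every student, sums to zero at every school of $B$, and has $U(z)=0$. If $x_{ij}=1$, then $ij$ is the only pair of student $i$ in $F$, so $z_{ij}=0$. Hence $z$ sums to zero at every full school. Then $x\pm\varepsilon z\in P$ for small $\varepsilon>0$, which is impossible at a vertex.

Send each student $i$ to her best school $j$ with $ij\in F$. The resulting utility vector is at least $U(x)\ge U^*$.

Let $d_j$ be the number of pairs of $F$ at school $j$, and put $e_j=d_j-\sum_i x_{ij}\ge0$. School $j$ receives at most $d_j\le C_j+e_j$ students, so we may take $\delta_j=\max(e_j-1,0)$. For $j\in B$, the number $e_j$ is a positive integer, so $\delta_j=e_j-1$. For all other schools, $\delta_j\le e_j$. By (2),

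$$\sum_j\delta_j\le\sum_j e_j-|B|=|F|-n-|B|\le g. \qquad\blacksquare$$

## 3. Proof of (b)

### Choosing signs

**Lemma 1.** *Let $v_1,\dots,v_N\in\mathbb R^g$, where each $v_r$ satisfies $v_r\ge0$ or $v_r\le0$. Then some sequence $\sigma_1,\dots,\sigma_N\in\{\pm1\}$ with at most $g-1$ sign changes satisfies $\sum_r\sigma_rv_r\ge0$.*

*Proof.* Given a unit vector $z\in\mathbb R^g$, cut $(0,N]$ into consecutive half-open intervals of lengths $Nz_1^2,\dots,Nz_g^2$. Let $h_z:(0,N]\to\{\pm1\}$ equal the sign of $z_\ell$ on the $\ell$th interval. Put

$$V(z)=\sum_{r=1}^N\Big(\int_{r-1}^r h_z(t)\,dt\Big)v_r .$$

Then $V(-z)=-V(z)$. The map $V$ is continuous, because the endpoints move continuously and an interval changes sign only when its length is zero. By Borsuk–Ulam, the first $g-1$ coordinates of $V(z)$ vanish for some $z$. Replacing $z$ by $-z$ if necessary, we get $V(z)\ge0$.

Let $\sigma_r$ be the largest value of $h_z$ on $(r-1,r]$ if $v_r\ge0$, and the smallest value otherwise. Comparing term by term gives $\sum_r\sigma_rv_r\ge V(z)\ge0$. The $\sigma_r$ are values of $h_z$ at increasing points, so they change sign at most $g-1$ times. $\blacksquare$

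### Halving

Add one location $*$, the *waiting room*. It is allowed for every student and is worth as much to her as her favourite allowed school: $w_{i*}=\max_{j:\,ij\in E}w_{ij}$.

In a **$q$-plan**, each student places $q$ tokens on her allowed locations, with repetition permitted. A token of student $i$ at location $j$ has value $w_{ij}$. We require that

- each school $j$ holds at most $qC_j$ tokens;
- the waiting room holds at most $q+2g-2$ tokens;
- the total value of the tokens is at least $qU^*$.

Moving a token to the waiting room never lowers its value.

**Lemma 2.** *For every integer $q\ge1$, a $2q$-plan can be turned into a $q$-plan.*

*Proof.* Split each student's tokens into $q$ pairs. Regard each pair as an edge joining the locations of its two tokens. This gives a multigraph, possibly with loops, with $N=nq$ edges. Location $j$ has degree at most $2c_j$, where

$$c_j=qC_j\ \text{ for a school},\qquad c_*=q+g-1.$$

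We will orient the edges and keep the token at the head of each edge. Each student then keeps $q$ tokens, and the number kept at a location is its in-degree.

*Ordering the edges.* Partition the edges into trails (walks with no repeated edge) so that each vertex is an end of at most one non-closed trail. To do this, start from single edges and keep joining two non-closed trails that share an end. List the edges trail by trail, in order along each trail, as $a_1b_1,\dots,a_Nb_N$, where the $r$th edge is traversed from $a_r$ to $b_r$.

*Value.* If the $r$th edge belongs to student $i$, put $v_r=w_{ib_r}-w_{ia_r}$. By (1), Lemma 1 applies and gives signs $\sigma_r$. Orient the $r$th edge towards $b_r$ if $\sigma_r=1$, and towards $a_r$ otherwise. The value kept minus the value discarded is $\sum_r\sigma_rv_r\ge0$. So the value kept is at least half of the total, and hence at least $qU^*$.

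*Capacity.* Compare this with the reference orientation in which each whole trail follows the direction that we gave its first edge. There, the in-degree and out-degree of each vertex differ by at most one. Since $c_j$ is an integer and the degree of $j$ is at most $2c_j$, the reference in-degree of $j$ is at most $c_j$.

Within each trail, take the maximal runs of edges on which the two orientations disagree. Each run begins at a sign change, so there are at most $g-1$ runs in all. Reversing a directed run can raise the in-degree only at its first vertex, and only by one. So in our orientation the in-degrees exceed the bounds $c_j$ by at most $g-1$ in total, counting the waiting room.

Move the excess tokens from the schools to the waiting room. No value is lost, each school holds at most $qC_j$ tokens, and the waiting room holds at most $c_*+g-1=q+2g-2$. $\blacksquare$

### The algorithm

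Take any $x\in P$, with support $F$, and let $Q$ be the least power of two with $Q\ge|F|$. Student $i$ puts $\lfloor Qx_{ij}\rfloor$ tokens on each school $j$ and the rest of her $Q$ tokens in the waiting room.

This is a $Q$-plan. Compared with $Qx$, we have only moved mass to the waiting room, and the amount moved is at most $|F|\le Q$.

Apply Lemma 2 repeatedly until a $1$-plan remains. Each student now has one token, no school is over capacity, and at most $2g-1$ students are in the waiting room. Send each of these students to her favourite school. The total value is unchanged, so it is at least $U^*$, and at most $2g-1$ extra seats are used.

*Running time.* If $g>n$, simply send every student to her favourite school. Otherwise take $x$ to be a vertex of $P$. Each school of $B$ has load at least $1$, so $|B|\le n$, and (2) gives $|F|\le3n$. There are therefore $O(\log n)$ rounds, each with $N\le nQ/2\le3n^2$ edges.

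In each round, find the signs by trying all sequences with at most $g-1$ sign changes. There are at most $2N^{g-1}$ of them, and all other steps take polynomial time. The total is $n^{O(g)}$ arithmetic operations. $\blacksquare$

## 4. Two remarks

**The bounds are nearly optimal.** Take $g$ students, each forming her own group, and two schools allowed to everyone. The first school has capacity $1$ and utility $1$. The second has capacity $g$ and utility $0$. For $f=\log$, the fractional optimum is $U^*=(1/g,\dots,1/g)$. An assignment meeting this target must send everyone to the first school. So $\sum_j\delta_j\ge g-1$ is necessary in (b), and $\sum_j\delta_j\ge g-2$ in (a).

**Monotone constraints.** The proofs used only property (1) of the vectors $w_{ij}$. This is the monotonicity condition of [SMNS]. Their results for $r$ monotone constraints, and for weak dominance of rank signatures of length $r$, therefore also hold with $r$ in place of $2r$ and with $2r-1$ in place of $O(r^2)$.
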